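\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[unicode]{hyperref}
\newtheorem*{mtheorem}{Main theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[\protect\lowercase{$q$-}Supercongruences by partial fractions]{$q$-Supercongruences by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Zudilin's Dwork-type $q$-congruences modulo $\Phi_n(q)^3$ for the hypergeometric sums attached to rigid Calabi--Yau threefolds. One partial-fraction decomposition settles all fourteen cases at once.
\end{abstract}

\maketitle

A congruence modulo the cube of a cyclotomic polynomial is a statement about three Taylor coefficients at a root of unity.
For a $q$-hypergeometric sum, computing these coefficients term by term produces harmonic sums, and most of the labour then goes into removing them again.

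This note is about a theorem of Zudilin \cite{Zu20} for which that labour can be avoided.
Up to a simple factor, the terms of his sums are values of one rational function near its poles.
To add them up, we only need to know that the poles are at most double and that the function vanishes at $0$ and at $\infty$.

\section{Supercongruences for fourteen hypergeometric sums}
\label{sec:intro}

We write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, and $\Phi_n(q)$ for the $n$th cyclotomic polynomial.
Two elements of $\mathbb Q(q)$ are congruent modulo $\Phi_n(q)^3$ if this polynomial divides the numerator of their difference, written in lowest terms.

Let $(r_1,r_2)$ be one of the fourteen pairs for which either $r_1\le r_2$ both lie in $\{\frac12,\frac13,\frac14,\frac16\}$, or
$$
(r_1,r_2)\in\bigl\{(\tfrac15,\tfrac25),\,(\tfrac18,\tfrac38),\,(\tfrac1{10},\tfrac3{10}),\,(\tfrac1{12},\tfrac5{12})\bigr\},
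$$
and let $d$ be the least common denominator of $r_1$ and $r_2$.
Throughout, $\alpha$ runs over the list $r_1,1-r_1,r_2,1-r_2$, with multiplicities. Put
$$
c(k;q)=q^{dk}\prod_\alpha\frac{(q^{d\alpha};q^d)_k}{(q^d;q^d)_k},
\qquad
H(N;q)=H_{r_1,r_2}(N;q)=\sum_{k=0}^{N-1}c(k;q).
$$

\begin{mtheorem}[Zudilin \cite{Zu20}]
Let $n>1$ be coprime to $d$. Then, for all integers $A,B\ge1$,
\begin{equation}
\frac{H(An;q)}{H(Bn;q)}\equiv\frac{H(A;q^{n^2})}{H(B;q^{n^2})}\pmod{\Phi_n(q)^3}.
\label{eq:main}
\end{equation}
\end{mtheorem}

As $q\to1$, each $c(k;q)$ has a positive limit $c(k;1)$, and $H(N;q)$ becomes a truncated $_4F_3$ sum $H(N)\ge1$.
The theorem is a $q$-analogue of the congruences
$$
\frac{H(p^{s+1})}{H(p^s)}\equiv\frac{H(p^s)}{H(p^{s-1})}\pmod{p^3}
$$
for primes $p\nmid d$ with $H(p)\not\equiv0\pmod p$.
These are tied to the conjecture of Rodriguez-Villegas \cite{RV03} that $H(p)$ agrees modulo $p^3$ with the $p$th coefficient of a modular form of weight~4.
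Individual cases of the conjecture were proved in \cite{Ki06,MC12,FM16}, and all fourteen by Long, Tu, Yui and Zudilin \cite{LTYZ21}.
For $r_1=r_2=\frac12$, some instances of \eqref{eq:main} had been conjectured by Guo \cite{Gu20}.

The proof in \cite{Zu20} is written out for $r_1=r_2=\frac12$ only; the other thirteen cases are said to need modifications, most of them very complicated.
That proof expands the sums into $q$-harmonic sums and draws on congruences of Straub \cite{St19} and Pan \cite{Pa07}.
It also needs an identity at roots of unity, which was proved later by Krattenthaler and Zudilin \cite{KZ24} with the help of computer-generated recurrences.
We know of no other proof.
The argument below uses none of these ingredients and does not distinguish between the cases.

Three ideas do come from earlier work.
Proving $q$-congruences through asymptotics at roots of unity is the method of \cite{GZ19,Zu19}.
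The cancellation in our Lemma~\ref{lem:sum} is a $q$-version of the residue-sum technique applied to the $p$-adic congruences in \cite{LTYZ21} and developed in \cite{Al22,AGLT24}.
There one first expands the terms $p$-adically and then recognises the coefficients as sums of residues; here we match the terms themselves with a rational function.
Finally, as in \cite{Zu20}, we cut the sums into blocks of length $n$ and prove that
\begin{equation}
\sum_{k=0}^{n-1}c(\ell n+k;q)\equiv c(\ell;q^{n^2})\,H(n;q)\pmod{\Phi_n(q)^3}
\label{eq:block}
\end{equation}
for $\ell=0,1,2,\dots$\,.
To pass from \eqref{eq:block} to \eqref{eq:main} one must also know that $H(n;q)$ is invertible modulo $\Phi_n(q)$.
This is left implicit in \cite{Zu20}, and we prove it in Lemma~\ref{lem:unit}.

\section{Details of the proof in all cases}
\label{sec:proof}

Let $\omega=e^{2\pi i/n}$, and let $\zeta$ be the primitive $n$th root of unity with $\zeta^d=\omega$. Put
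$$
q=\zeta e^{h/(dn)},\qquad x=q^d,
$$
and let $x^\gamma$ mean $q^{d\gamma}$ for $\gamma\in\frac1d\mathbb Z$.
Thus $x=\omega+O(h)$ and $x^{n\gamma}=e^{\gamma h}$.
All $O$-terms refer to $h\to0$, with $n$ and $\ell$ fixed.
Since $\Phi_n$ is the minimal polynomial of $\zeta$, an element of $\mathbb Q(q)$ vanishes modulo $\Phi_n(q)^3$ exactly when it is $O(h^3)$.

In each of the fourteen cases, the list of the $\alpha$ is made up of complete sets of reduced fractions in $(0,1)$ with a given denominator dividing $d$.
Hence, with $m_\alpha=\lfloor n\alpha\rfloor$, \emph{the fractional parts $n\alpha-m_\alpha$ run over the same list}.
As $\sum_\alpha\alpha=2$, this gives $\sum_\alpha m_\alpha=2n-2$.
The polynomial
$$
P(z)=z\prod_\alpha(zx^{1-n\alpha};x)_{m_\alpha}
$$
therefore has degree $2n-1$ and satisfies
\begin{equation}
\frac{P(z)}{P(z/x)}
=x\prod_\alpha\frac{1-zx^{m_\alpha-n\alpha}}{1-zx^{-n\alpha}}
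=x\prod_\alpha\frac{1-zx^{-\alpha}}{1-zx^{-n\alpha}}.
\label{eq:P}
\end{equation}
At $h=0$ we have $P(1)=\prod_\alpha(\omega;\omega)_{m_\alpha}\ne0$, because $m_\alpha<n$.
The symmetry $\alpha\leftrightarrow1-\alpha$, followed by \eqref{eq:P} at $z=x,x^2,\dots,x^K$, gives
\begin{equation}
c(K;q)=x^K\prod_{j=1}^K\prod_\alpha\frac{1-x^{j-\alpha}}{1-x^j}
=\frac{P(x^K)}{P(1)}\prod_{j=1}^K\prod_\alpha\frac{1-x^{j-n\alpha}}{1-x^j}.
\label{eq:c}
\end{equation}

\begin{lemma}
\label{lem:unit}
The number $H(n;\zeta)$ is real and at least $1$.
\end{lemma}

\begin{proof}
For $0\le k<n$, let $h\to0$ in \eqref{eq:c}:
$$
c(k;\zeta)=\omega^k\prod_\alpha\prod_{j=1}^{m_\alpha}\frac{1-\omega^{k+j}}{1-\omega^j}
=\prod_\alpha\prod_{j=1}^{m_\alpha}\frac{\sin(\pi(k+j)/n)}{\sin(\pi j/n)},
$$
since $\omega^ke^{\pi ik(2n-2)/n}=1$.
Either some $k+j$ equals $n$ and the product vanishes, or all the sines are positive.
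So $c(k;\zeta)\ge0$, while $c(0;\zeta)=1$.
\end{proof}

We now introduce the rational function announced at the start:
$$
R(z)=\frac{P(z)}{P(1)}\cdot\frac{\prod_{j=1}^{n-1}(1-x^{-j})^2}{\prod_{j=0}^{n-1}(1-zx^{-j})^2}.
$$
With $f(z)=z/(1-z)^2$ and $0\le k<n$, put
\begin{equation}
u_k(z)=\frac{R(zx^k)}{f(z)}
=\frac{P(zx^k)}{zP(1)}\cdot\frac{\prod_{j=1}^{n-1}(1-x^{-j})^2}{\prod_{0\le j<n,\;j\ne k}(1-zx^{k-j})^2}.
\label{eq:u}
\end{equation}
The last expression shows that $u_k(z)$ is holomorphic in $(z,h)$ near $(1,0)$.
We also write
$$
\mu=r_1(1-r_1)+r_2(1-r_2),\qquad
\sigma_k=\sum_{j=1}^kf(\omega^j),\qquad\sigma=\sigma_{n-1}.
$$

\begin{lemma}
\label{lem:term}
For $\ell\ge0$ and $0\le k<n$,
$$
c(\ell n+k;q)=c(\ell;q^n)\,u_k(e^{\ell h})\bigl(1+\mu(\ell\sigma+\sigma_k)h^2+O(h^3)\bigr).
$$
\end{lemma}

\begin{proof}
Take $K=\ell n+k$ and $a=x^{\ell n}=e^{\ell h}$, and consider the last double product in \eqref{eq:c}.
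Its factors with $j=n,2n,\dots,\ell n$ multiply to $c(\ell;q^n)/a$, by the first equality in \eqref{eq:c} with $q^n$ in place of $q$.
For the other factors we use the identity
$$
(1-ze^{-rh})(1-ze^{-(1-r)h})=(1-z)(1-ze^{-h})+z(1-e^{-rh})(1-e^{-(1-r)h}),
$$
whose last term is $zr(1-r)h^2+O(h^3)$.
With $z=x^j$ and $r=r_1,r_2$ it gives, for $n\nmid j$,
$$
\prod_\alpha\frac{1-x^{j-n\alpha}}{1-x^j}
=\biggl(\frac{1-x^{j-n}}{1-x^j}\biggr)^2\bigl(1+\mu f(\omega^j)h^2+O(h^3)\bigr).
$$
The sum of $f(\omega^j)$ over $0<j\le K$, $n\nmid j$, is $\ell\sigma+\sigma_k$.
The quotients telescope:
$$
\prod_{\substack{0<j\le K\\n\nmid j}}\frac{1-x^{j-n}}{1-x^j}
=\frac{\prod_{-n<j<0}(1-x^j)}{\prod_{K-n<j\le K,\;j\ne\ell n}(1-x^j)}
=\frac{\prod_{j=1}^{n-1}(1-x^{-j})}{\prod_{0\le j<n,\;j\ne k}(1-ax^{k-j})}.
$$
By \eqref{eq:u}, the square of this expression times $P(x^K)/(aP(1))$ is $u_k(a)$.
\end{proof}

The next lemma contains all the cancellation between different terms of a block.

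\begin{lemma}
\label{lem:sum}
For $\ell\ge0$,
$$
\sum_{k=0}^{n-1}u_k(e^{\ell h})=(1+\sigma\ell^2h^2)\sum_{k=0}^{n-1}u_k(1)+O(h^3).
$$
\end{lemma}

\begin{proof}
The function $R(z)$ has at most double poles at the distinct points $1,x,\dots,x^{n-1}$, and it vanishes at infinity because $\deg P<2n$. Hence
\begin{equation}
R(z)=\sum_{j=0}^{n-1}\biggl(U_jf(zx^{-j})+\frac{V_j}{1-zx^{-j}}\biggr)
\label{eq:pf}
\end{equation}
with $U_j,V_j$ independent of $z$, and $\sum_jV_j=R(0)=0$.
Replacing $z$ by $zx^k$ and dividing by $f(z)$, we get
$$
u_k(z)=U_k+V_k\,\frac{1-z}z+\frac{(1-z)^2}z\sum_{j\ne k}\biggl(U_jf(zx^{k-j})+\frac{V_j}{1-zx^{k-j}}\biggr).
$$
In particular, $U_k=u_k(1)$ and $V_k=-u_k'(1)$ stay bounded as $h\to0$. Therefore
$$
u_k(e^{\ell h})=U_k+V_k(e^{-\ell h}-1)+\ell^2h^2\sum_{j\ne k}\biggl(U_jf(\omega^{k-j})+\frac{V_j}{1-\omega^{k-j}}\biggr)+O(h^3).
$$
Now sum over $k$.
For fixed $j$, the differences $k-j$ with $k\ne j$ run over the nonzero residues modulo $n$.
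So every $U_j$ acquires the coefficient $1+\sigma\ell^2h^2$.
The $V_j$ also acquire a common coefficient, and they drop out because their sum is zero.
\end{proof}

\begin{lemma}
\label{lem:base}
For $\ell\ge0$,
$$
c(\ell;q^{n^2})=c(\ell;q^n)\bigl(1+\sigma\ell(\ell+\mu)h^2\bigr)+O(h^3),
\qquad\text{and}\qquad
\sigma=-\frac{n^2-1}{12}.
$$
\end{lemma}

\begin{proof}
The value of $\sigma$ is classical.
Applying $(z\,\partial/\partial z)^2$ to the logarithm of $\prod_{j=0}^{n-1}(1-\omega^jz)=1-z^n$ gives
\begin{equation}
\sum_{j=0}^{n-1}f(\omega^jz)=n^2f(z^n).
\label{eq:f}
\end{equation}
Since $f(e^t)=t^{-2}-\frac1{12}+O(t^2)$, the constant terms at $z=e^t$ yield $\sigma-\frac1{12}=-\frac{n^2}{12}$.

Next, $\sum_\alpha\bigl((j-\alpha)^2-j^2\bigr)=-2(2j-1+\mu)$.
The first equality in \eqref{eq:c} and the expansion $\sinh y=y(1+y^2/6+O(y^4))$ thus give
$$
c(\ell;e^{t/d})=\prod_{j=1}^\ell\prod_\alpha\frac{\sinh((j-\alpha)t/2)}{\sinh(jt/2)}
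=c(\ell;1)\biggl(1-\frac{\ell(\ell+\mu)}{12}\,t^2+O(t^4)\biggr).
$$
It remains to compare the values at $t=h$ and $t=nh$, for which $e^{t/d}$ equals $q^n$ and $q^{n^2}$ respectively.
\end{proof}

\begin{proof}[Proof of the main theorem]
Sum the formula of Lemma~\ref{lem:term} over $k$.
Apply Lemma~\ref{lem:sum} to the leading term, and use $u_k(e^{\ell h})=u_k(1)+O(h)$ in the term carrying $h^2$.
Together with Lemma~\ref{lem:base}, this gives
\begin{align*}
\sum_{k=0}^{n-1}c(\ell n+k;q)
&=c(\ell;q^n)\sum_{k=0}^{n-1}u_k(1)\bigl(1+\sigma\ell(\ell+\mu)h^2+\mu\sigma_kh^2\bigr)+O(h^3)
\\
&=c(\ell;q^{n^2})\sum_{k=0}^{n-1}u_k(1)(1+\mu\sigma_kh^2)+O(h^3).
\end{align*}
The last sum does not depend on $\ell$, and the case $\ell=0$ shows that it equals $H(n;q)+O(h^3)$.
This proves \eqref{eq:block}. Adding up the blocks, we obtain
\begin{equation}
H(Nn;q)=H(N;q^{n^2})\,H(n;q)+O(h^3)
\label{eq:prod}
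\end{equation}
for every $N\ge1$.
As $h\to0$, the right-hand side tends to $H(N)H(n;\zeta)$, which is nonzero by Lemma~\ref{lem:unit}.
We may therefore divide \eqref{eq:prod} for $N=A$ by \eqref{eq:prod} for $N=B$, and \eqref{eq:main} follows.
\end{proof}

\section{Concluding remarks}
\label{sec:final}

The choice of the fourteen pairs mattered only once, when we observed that the fractional parts of the $n\alpha$ reproduce the list of the $\alpha$.
Let $r_1,r_2\in(0,1)$ be any rationals with least common denominator $d$, and let $n>1$ be coprime to $d$.
Define $r_1',r_2'\in(0,1)\cap\frac1d\mathbb Z$ by $nr_j'\equiv r_j\pmod1$.
If $P$ and $\mu$ are formed from the primed parameters, the argument of Section~\ref{sec:proof} goes through with $c(\ell;q^n)$ and $c(\ell;q^{n^2})$ primed as well. It gives
$$
H_{r_1,r_2}(Nn;q)\equiv H_{r_1',r_2'}(N;q^{n^2})\,H_{r_1,r_2}(n;q)\pmod{\Phi_n(q)^3}.
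$$
In particular, \eqref{eq:main} holds for all such $r_1,r_2$ when $n\equiv\pm1\pmod d$.

\medskip
Although we did not need the identity at roots of unity used in \cite{Zu20}, it can be read off from \eqref{eq:pf}.
At $h=0$ we have $R(z)=n^2P(z)/\bigl(P(1)(1-z^n)^2\bigr)$ and $\sum_jU_j=H(n;\zeta)$.
Equations \eqref{eq:pf} and \eqref{eq:f} give $\sum_kR(z\omega^k)=n^2f(z^n)H(n;\zeta)$, so that, by \eqref{eq:P},
$$
\sum_{k=0}^{n-1}\omega^k\prod_\alpha\frac{(z\zeta^{d\alpha};\omega)_k}{(z\omega;\omega)_k}
=\sum_{k=0}^{n-1}\frac{R(z\omega^k)}{R(z)}
=\frac{z^nP(1)}{P(z)}\,H(n;\zeta).
$$
For our parameters, this is the product evaluation of \cite[Theorem~1]{KZ24} in different notation.

\medskip
Finally, since $h^2=d^2(q^n-1)^2+O(h^3)$, Lemma~\ref{lem:base} turns \eqref{eq:prod} into
$$
\frac{H(Nn;q)}{H(n;q)}\equiv H(N;q^n)-\frac{d^2(n^2-1)}{12}(q^n-1)^2\sum_{\ell=0}^{N-1}\ell(\ell+\mu)c(\ell;1)
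$$
modulo $\Phi_n(q)^3$.
The quotient of the cases $N=A$ and $N=B$ gives, for all fourteen pairs, the companion congruences of \cite{Zu20} in which $q^n$ replaces $q^{n^2}$.

\end{document}
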